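\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\e}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Mean width and entropy via nearest-point projections]
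{Sharp mean width and entropy bounds \\ via nearest-point projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Paouris and Pathak that every convex body $K\subset\R^n$ admits $T\in\SL(n)$ with
\[
\diam(TK)\lesssim\sqrt n\,\vr(K)
\quad\text{and}\quad
M^*\big(T(K-x)\cap r\vr(K)B_2^n\big)\lesssim\vr(K)\sqrt{\log(\e r^2)}
\]
for all $x\in K$ and $r\ge1$. We also obtain their sharp bounds for covering numbers at all scales and for all quermassintegrals, for the body and its polar in a single position. The body is placed so that its nearest-point projection $\Pi$ has Gaussian mean zero and mean Jacobian $\frac12I$. One Gaussian interpolation, applied to $\Pi$ and to $\Id-\Pi$, then controls the polar and the body respectively. The proof needs no stochastic calculus, no (B)-theorem, and no prior construction of an $M$-ellipsoid.
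\end{abstract}

\maketitle

\section{Introduction}

\subsection{Covering numbers at all scales}
Write $N(K,L)$ for the least number of translates of $L$ that cover $K$, and $K^\circ$ for the polar of $K$. For a convex body $K\subset\R^n$ with the origin in its interior, put
\[
\cH(K,r)=\log\max\big\{N(K,rB),\,N(B^\circ,rK^\circ),\,N(K^\circ,rB^\circ),\,N(B,rK)\big\},
\qquad B=\tfrac1{\sqrt n}B_2^n .
\]
The benchmark is the nonincreasing function
\[
H_n(r)=\begin{cases} n\log(\e/r), & 0<r<1,\\[2pt] \dfrac{n}{r^2}\log(\e r^2), & r\ge1,\end{cases}
\]
which, by Sch\"utt \cite{Sch84}, gives the order of $\log N(B_1^n,rB)$ for $r\le c\sqrt n$.\footnote{The letters $c,C$ denote positive universal constants that may change between occurrences. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ when both $a\lesssim b$ and $b\lesssim a$.}

Throughout, $P$ is either the crosspolytope $B_1^n$ or a regular simplex of the same volume. Infima over $\psi'$ run over the volume-preserving affine maps for which $\psi'(P)$ has the origin in its interior. The three theorems below are due to Paouris and Pathak \cite{PP26}. What is new here is the proof.

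\begin{theorem}\label{thm:cover}
Every convex body $K\subset\R^n$, $n\geq 1$, has an invertible affine image $\widetilde K$ with the origin in its interior and $\vol_n(\widetilde K)=\vol_n(B_1^n)$, such that for all $r>0$,
\[
\cH(\widetilde K,r)\le CH_n(r)
\qquad\text{and}\qquad
\cH(\widetilde K,r)\le C\inf_{\psi'}\cH\big(\psi'(P),cr\big).
\]
\end{theorem}

\subsection{Quermassintegrals and mean width}
Let $h_K$ be the support function of $K$, let $M^*(K)$ be its average over the unit sphere, and let $\vr(K)=(\vol_n(K)/\vol_n(B_2^n))^{1/n}$. With $P_E$ the orthogonal projection onto a uniformly random $k$-dimensional subspace $E$, set
\[
W_{[k]}(K)=\Big(\E\,\frac{\vol_k(P_EK)}{\vol_k(B_2^k)}\Big)^{1/k},
\qquad \cU_k(K)=\frac{W_{[k]}(K)}{\vr(K)} .
\]
Alexandrov's inequalities \cite{Schn14} state that, for every nonempty compact convex set $K$,
\begin{equation}\label{eq:alex}
M^*(K)=W_{[1]}(K)\ge W_{[2]}(K)\ge\dots\ge W_{[n]}(K)=\vr(K).
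\end{equation}

\begin{theorem}\label{thm:quermass}
The same body $\widetilde K$ satisfies, for $k=1,\dots,n$,
\[
1\le\max\big\{\cU_k(\widetilde K),\,\cU_k(\widetilde K^\circ)\big\}
\lesssim\sqrt{\log\frac{\e n}{k}}
\simeq\inf_{\psi'}\max\big\{\cU_k(\psi'(P)),\,\cU_k(\psi'(P)^\circ)\big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:trunc}
For $L\in\{\widetilde K,\widetilde K^\circ\}$, all $x\in L$ and all $r\ge1$,
\[
\diam(L)\lesssim\sqrt n\,\vr(L)
\qquad\text{and}\qquad
M^*\big((L-x)\cap r\vr(L)B_2^n\big)\lesssim\vr(L)\sqrt{\log(\e r^2)} .
\]
In particular, the same estimates hold for $L=TK$ with a suitable $T\in\SL(n)$, and
\[
1\le\inf_{T\in\SL(n)}\frac{M^*(TK)}{\vr(K)}\lesssim\sqrt{\log(\e n)} .
\]
For $K=P$ the last infimum is of order $\sqrt{\log(\e n)}$.
\end{theorem}

\subsection{Earlier work}

\subsubsection{Ellipsoids and mean width}
The case $r=1$ of Theorem~\ref{thm:cover} is Milman's $M$-ellipsoid theorem \cite{Mil86}, extended to non-symmetric bodies by Milman and Pajor \cite{MP00}. For symmetric bodies, Pisier \cite{Pis89} obtained entropy bounds $C_\alpha n/r^\alpha$ for each $\alpha<2$, using complex interpolation and Brouwer's theorem. The classical bound for the minimal mean width, which comes from $K$-convexity, is of order $\log n$; see \cite[Chapter~6]{AGM15}.

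Paouris and Pathak \cite{PP26} reached the sharp orders by adapting the stochastic localization arguments of Eldan--Lehec \cite{EL14} and Bizeul--Klartag \cite{BK25} to Bobkov's maximal Gaussian measure position. Their proof starts from the Milman--Pajor theorem, establishes a non-symmetric (B)-theorem, and analyses two martingales, one for the body and one for its polar.

Independently, Bizeul \cite{Biz26} proved the sharp mean width bound in isotropic position. He combined a heat-flow inequality with the comparison theorem of \cite{EL14} and a dimension-free bound on third moments of log-concave measures. Brazitikos and Pandis \cite{BP26} avoided stochastic localization, but they use the slicing theorem and lose a factor $\sqrt{\log n}$.

\subsubsection{Sources of the method}
The closest precedent for our position is in OpenAI's manuscript on the Mahler conjecture \cite[Section~2]{OAI26}. There, Gaussian vectors are projected onto a cone and its dual through Moreau's decomposition, and coordinates are normalized by a fixed-point argument, in order to estimate the volume product. We use no result of that manuscript. Gaussian widths are also studied through metric projections by Pathak and Zhivotovskiy \cite{PZ26}.

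Lemma~\ref{lem:matrix} is a matrix concentration bound of the type proved by Huang and Tropp \cite{HT21}. We derive it by the covariance argument of Bobkov, G\"otze and Houdr\'e \cite{BGH01}. From \cite{PP26} we take the form of the comparison inequality, the reduction to truncated bodies, and the dyadic covering argument in Section~\ref{sec:relations}. All of these are proved below.

Our position is not defined as Bobkov's is. We make no claim about his position or about the (B)-theorem; neither appears in the statements of Theorems~\ref{thm:cover}--\ref{thm:trunc}.

\subsection{Outline of the proof}
Let $G$ be a standard Gaussian vector, and split it as
\[
G=\Pi_K(G)+\big(G-\Pi_K(G)\big),
\]
where $\Pi_K$ is the nearest-point projection onto $K$. The first term lies in $K$. The second is an outer normal to $K$, which forces its $h_K$-value to be at most $|G|^2/4$. By Brouwer's theorem we may position $K$ so that both terms have mean zero and mean Jacobian $\frac12I$ (Section~\ref{sec:position}).

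It remains to show that any such map $F$ is nearly as large as $G$, as measured by support functions (Section~\ref{sec:comparison}). We pair $F$ with the projection onto a test body, evaluated at a $\rho$-correlated Gaussian vector. The pairing involves only smoothed versions of the Jacobian $DF$. On average, these have at most $n\e^{-c/\rho^2}$ eigenvalues below $\frac14$, and this is where the square root of the logarithm comes from.

Apart from basic Gaussian calculus, the upper bounds use only Brouwer's theorem, the two Sudakov inequalities, and \eqref{eq:alex}. The matching lower bounds for $P$ are proved in Appendix~\ref{app}.

\section{The balanced position}\label{sec:position}

\subsection{Gaussian identities and projections}
Let $G,G'$ be independent standard Gaussian vectors in $\R^n$. Put $G_s=sG+\sqrt{1-s^2}\,G'$ and $w(Q)=\E h_Q(G)$, so that $w(Q)=M^*(Q)\,\E|G|\simeq\sqrt n\,M^*(Q)$. For Lipschitz $f,g\colon\R^n\to\R$ and $0\le\rho\le1$, we have $\E[f(G)G]=\E\nabla f(G)$ and
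\begin{equation}\label{eq:cov}
\E f(G)g(G_\rho)-\E f(G)\,\E g(G)=\int_0^\rho\E\langle\nabla f(G),\nabla g(G_s)\rangle\ud s .
\end{equation}
Indeed, both sides of \eqref{eq:cov} equal $\sum_{m\ge1}\rho^m\,\E f_m(G)g_m(G)$, where $f_m,g_m$ are the Hermite components of degree $m$. In particular, $f(G)$ has variance at most $1$ when $f$ is $1$-Lipschitz.

Call a Lipschitz map $F\colon\R^n\to\R^n$ \emph{admissible} if, almost everywhere, $DF$ is symmetric and $0\preceq DF\preceq I$. Call it \emph{balanced} if in addition
\[
\E F(G)=0\qquad\text{and}\qquad\E DF(G)=\tfrac12I .
\]
Both properties pass from $F$ to $\Id-F$.

For a nonempty compact convex set $Q$, the nearest-point projection $\Pi_Q$ is $1$-Lipschitz. It is the gradient of the convex function $x\mapsto\max_{y\in Q}(\langle x,y\rangle-|y|^2/2)$, and so it is admissible. The point $p=\Pi_Q(x)$ satisfies $\langle x-p,y-p\rangle\le0$ for all $y\in Q$. Since $\langle p,v-p\rangle\le|v|^2/4$ for every vector $v$, we get
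\begin{align}
h_Q\big(x-\Pi_Q(x)\big)&\le |x|^2/4, \label{eq:normal}\\
h_Q(x)&\le\langle x,\Pi_Q(x)\rangle+R^2/4\qquad\text{if }Q\subset RB_2^n. \label{eq:support}
\end{align}

\subsection{Existence}
We say that a convex body $K$ is in \emph{balanced position} if $\Pi_K$ is balanced.

\begin{proposition}\label{prop:position}
For every convex body $K\subset\R^n$ there are a symmetric matrix $S$ and a point $z\in K$ such that $\e^S(K-z)$ is in balanced position.
\end{proposition}

The following lemma supplies the a priori bound in the proof. Later it also gives the diameter estimates.

\begin{lemma}\label{lem:onedim}
Let $F$ be admissible with $\E F(G)=0$. If $u$ is a unit vector with $\E\langle DF(G)u,u\rangle\ge\frac12$, then $\E\langle F(G),u\rangle_+\ge\frac1{14}$.
\end{lemma}

\begin{proof}
Put $\xi=\langle F(G),u\rangle$ and $g=\langle G,u\rangle$. Then $\E\xi=0$ and $\E\xi^2\le1$. Integration by parts and H\"older's inequality give
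\[
\tfrac12\le\E\,\xi g\le(\E|\xi|)^{1/2}(\E\xi^2)^{1/4}(\E g^4)^{1/4}\le3^{1/4}(\E|\xi|)^{1/2}.
\]
Hence $\E\xi_+=\frac12\E|\xi|\ge1/(8\sqrt3)>\frac1{14}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:position}]
For symmetric $S$ and $z\in K$, let $\Pi$ be the projection onto $K'=\e^S(K-z)$, and set
\[
m=\E\Pi(G)\in K',\qquad M=\E D\Pi(G)=\E[\Pi(G)\otimes G].
\]
The matrix $M$ is symmetric. For each $x$, the point $\Pi(x)$ depends continuously on $(S,z)$, and $|\Pi(x)|\le|x|$ because $0\in K'$. So $m$ and $M$ are continuous in $(S,z)$ by dominated convergence.

Let $\mathcal B$ be the Hilbert--Schmidt ball of radius $R$ in the space of symmetric matrices. The map
\[
(S,z)\longmapsto\big(\Pi_{\mathcal B}(S+\tfrac12I-M),\ z+\e^{-S}m\big)
\]
sends $\mathcal B\times K$ continuously into itself, so it has a fixed point by Brouwer's theorem. At this point $m=0$ and $\frac12I-M=\lambda S$ for some $\lambda\ge0$. If $S$ is interior to $\mathcal B$, we may take $\lambda=0$, and we are done. It therefore suffices to bound the eigenvalues of $S$ independently of $R$, and then to take $R$ large.

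Let $Su=su$ with $|u|=1$. If $s\le0$, then $\langle Mu,u\rangle\ge\frac12$. Lemma~\ref{lem:onedim} applied to $\Pi$ gives
\[
\tfrac1{14}\le\E\langle\Pi(G),u\rangle_+\le\e^s\diam(K).
\]
If $s>0$, then $\langle(I-M)u,u\rangle\ge\frac12$, so the lemma applies to $F=\Id-\Pi$. Let $a$ be the inradius of $K$. Then $K'$ contains a segment $[x_0,x_0+a\e^su]$. By \eqref{eq:normal} and $\E F(G)=0$,
\[
\frac n4\ge\E h_{K'}(F(G))\ge\E\langle F(G),x_0\rangle+a\e^s\,\E\langle F(G),u\rangle_+\ge\frac{a\e^s}{14}.
\]
In both cases $|s|$ is bounded in terms of $K$ and $n$ alone.
\end{proof}

\section{From truncated bodies to entropy and quermassintegrals}\label{sec:relations}

For a convex body $L$ and $s>0$, define
\[
\omega_L(s)=\sup_{x\in L}w\big((L-x)\cap sB_2^n\big).
\]
We use Sudakov's inequality and its dual, the latter due to Pajor and Tomczak-Jaegermann; see \cite[Section~4.2]{AGM15}. They state that for a nonempty compact convex set $Q$, an origin-symmetric convex body $D$, and $t>0$,
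\begin{equation}\label{eq:sudakov}
\log N(Q,tB_2^n)\lesssim\frac{w(Q)^2}{t^2},\qquad
\log N(B_2^n,tD^\circ)\lesssim\frac{w(D)^2}{t^2}.
\end{equation}

\begin{proposition}\label{prop:relations}
Let $L\subset\R^n$ be a convex body with the origin in its interior, and suppose that
\begin{equation}\label{eq:hyp}
\omega_L(r\sqrt n)\lesssim n\sqrt{\log(\e r^2)}\qquad\text{for all }r\ge1 .
\end{equation}
Then, for all $r>0$ and $1\le k\le n$,
\[
\log N(L,r\sqrt nB_2^n)+\log N(B_2^n,r\sqrt nL^\circ)\lesssim H_n(r),
\qquad
W_{[k]}(L)\lesssim\sqrt{n\log\frac{\e n}k}.
\]
\end{proposition}

\begin{proof}
Let $f(s)$ be either $\log N(L,sB_2^n)$ or $\log N(B_2^n,sL^\circ)$. We claim that
\begin{equation}\label{eq:step}
f(s/2)\le f(s)+C\omega_L(s)^2/s^2 .
\end{equation}

In the first case, take an optimal cover of $L$ by balls $x_i+sB_2^n$. Replacing each $x_i$ by $\Pi_L(x_i)$, we may assume that $x_i\in L$. By \eqref{eq:sudakov}, each piece $L\cap(x_i+sB_2^n)$ is covered by at most $\exp(C\omega_L(s)^2/s^2)$ balls of radius $s/2$.

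In the second case, let $Q=L\cap sB_2^n$ and $D=\conv(Q\cup-Q)$. Then $w(D)\le2\omega_L(s)$ and $D^\circ\subset Q^\circ\subset L^\circ+s^{-1}B_2^n$. By \eqref{eq:sudakov} with $t=s/4$, the ball $B_2^n$ is covered by at most $\exp(C\omega_L(s)^2/s^2)$ translates of $\frac s4L^\circ+\frac14B_2^n$. Next, $\frac14B_2^n$ is covered by $N(B_2^n,sL^\circ)$ translates of $\frac s4L^\circ$. So each of the former translates is covered by that many translates of $\frac s2L^\circ$. This proves \eqref{eq:step}.

Since $f$ vanishes for large $s$, iteration gives
\begin{equation}\label{eq:sum}
f(r\sqrt n)\lesssim\sum_{j\ge1}\frac{\omega_L(2^jr\sqrt n)^2}{4^jr^2n}.
\end{equation}
A term with $2^jr<1$ is at most $n$, because $\omega_L(s)\le s\sqrt n$. Any other term is at most $Cn\log(\e4^jr^2)/(4^jr^2)$, by \eqref{eq:hyp}. Summing yields $f(r\sqrt n)\lesssim H_n(r)$.

For the quermassintegrals, take $r^2=\frac nk\log\frac{\e n}k$. Then $\log(\e r^2)\le2\log\frac{\e n}k$ and $H_n(r)\le2k$. Hence $L$ is a union of at most $\e^{Ck}$ sets $Q_i=L\cap(x_i+r\sqrt nB_2^n)$ with $x_i\in L$. Volumes of projections are subadditive under unions, so \eqref{eq:alex} and \eqref{eq:hyp} give
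\[
W_{[k]}(L)^k\le\sum_iW_{[k]}(Q_i)^k\le\sum_iM^*(Q_i)^k\le\e^{Ck}\Big(C\sqrt{n\log\tfrac{\e n}k}\Big)^k. \qedhere
\]
\end{proof}

\section{A comparison theorem for balanced maps}\label{sec:comparison}

\subsection{The comparison and its consequence for truncated bodies}

\begin{theorem}\label{thm:comparison}
Let $F\colon\R^n\to\R^n$ be balanced, and let $Q\subset RB_2^n$ be nonempty, compact and convex. For every $\tau>0$,
\[
w(Q)\le4\sqrt{1+8\tau}\;\E h_Q(F(G))+R\sqrt n\,\e^{-\tau/2}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $K$ be in balanced position, and let $L\in\{K,nK^\circ\}$. Then
\[
\tfrac1{14}B_2^n\subset L\subset14nB_2^n
\qquad\text{and}\qquad
\omega_L(r\sqrt n)\le13\,n\sqrt{\log(\e r^2)}\quad\text{for all }r\ge1 .
\]
\end{corollary}

\begin{proof}
Note that $0=\E\Pi_K(G)\in K$. Take $F=\Id-\Pi_K$ if $L=K$, and $F=\Pi_K$ if $L=nK^\circ$. In both cases $F$ is balanced and
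\[
\E h_L(F(G))\le n .
\]
In the first case this is \eqref{eq:normal}, and in the second it holds because $\Pi_K(G)\in K$.

Let $x\in L$. Lemma~\ref{lem:onedim} gives $|x|/14\le\E\langle F(G),x\rangle_+\le\E h_L(F(G))\le n$. This proves the outer inclusions, and the inner ones follow by polarity.

Now let $Q=(L-x)\cap r\sqrt nB_2^n$. Since $\E F(G)=0$, we have $\E h_Q(F(G))\le\E h_{L-x}(F(G))\le n$. Theorem~\ref{thm:comparison} with $\tau=\log(\e r^2)\ge1$ gives $w(Q)\le12n\sqrt\tau+n$.
\end{proof}

\subsection{Smoothing a bounded matrix field}

\begin{lemma}\label{lem:matrix}
Let $A$ be a measurable map from $\R^n$ to the symmetric $n\times n$ matrices, with $-I\preceq A\preceq I$ and $\E A(G)=0$. For $0\le s<1$, put
\[
Y(x)=\E A\big(sx+\sqrt{1-s^2}\,G'\big),\qquad\sigma^2=\frac{s^2}{1-s^2}.
\]
Then $\E\tr\e^{\beta Y(G)}\le n\,\e^{\beta^2\sigma^2/2}$ for every $\beta\ge0$.
\end{lemma}

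\begin{proof}
The field $Y$ is smooth and bounded, with $\partial_iY(x)=\sigma\,\E[G_i'A(sx+\sqrt{1-s^2}\,G')]$. The coordinates $G_i'$ are orthonormal in $L^2$, so Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{i=1}^n|\partial_iY(x)v|^2\le\sigma^2|v|^2\qquad\text{for all }x,v\in\R^n .
\end{equation}
Let $\varphi(\beta)=\E\tr\e^{\beta Y(G)}$. Since $\E Y(G)=0$, applying \eqref{eq:cov} entrywise with $\rho=1$ gives
\[
\varphi'(\beta)=\E\tr\big(\e^{\beta Y(G)}Y(G)\big)
=\int_0^1\E\sum_i\tr\big(\partial_i(\e^{\beta Y})(G)\;\partial_iY(G_t)\big)\ud t .
\]

Fix $G$ and $G_t$, and work in an orthonormal eigenbasis of $Y(G)$, with eigenvalues $\lambda_j$. Let $y^i_{jl}$ and $\tilde y^i_{jl}$ be the entries of the symmetric matrices $\partial_iY(G)$ and $\partial_iY(G_t)$. By Duhamel's formula, $\partial_i(\e^{\beta Y})(G)$ has entries $\beta\kappa_{jl}y^i_{jl}$, where
\[
0\le\kappa_{jl}=\int_0^1\e^{\beta(a\lambda_j+(1-a)\lambda_l)}\ud a\le\tfrac12\big(\e^{\beta\lambda_j}+\e^{\beta\lambda_l}\big).
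\]
By the symmetry in $j,l$, Cauchy--Schwarz and \eqref{eq:bessel}, the sum under the expectation is at most
\[
\beta\sum_j\e^{\beta\lambda_j}\sum_{i,l}|y^i_{jl}|\,|\tilde y^i_{jl}|\le\beta\sigma^2\tr\e^{\beta Y(G)} .
\]
Thus $\varphi'(\beta)\le\beta\sigma^2\varphi(\beta)$. Since $\varphi(0)=n$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison}}
Set $\rho=(1+8\tau)^{-1/2}$ and $J=D\Pi_Q(G)$. Let $Y_s$ be the random matrix $Y(G)$ of Lemma~\ref{lem:matrix} for the field $A=I-2DF$, so that $\E[DF(G_s)\mid G]=\frac12(I-Y_s)$. The vector $G_\rho$ is standard Gaussian, $\Pi_Q(G)\in Q$, and $\E F(G)=0$. Applying \eqref{eq:cov} in each coordinate, we obtain
\begin{equation}\label{eq:pairing}
\E h_Q(F(G))\ge\E\langle\Pi_Q(G),F(G_\rho)\rangle=\frac12\int_0^\rho\E\tr\big(J(I-Y_s)\big)\ud s .
\end{equation}

For real $y\le1$ we have $1-y\ge\frac12-\frac12\e^{4\tau(y-1/2)}$, as one sees by treating $y\le\frac12$ and $y>\frac12$ separately. Since $Y_s\preceq I$ and $0\preceq J\preceq I$, it follows that
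\[
\tr\big(J(I-Y_s)\big)\ge\tfrac12\tr J-\tfrac12\e^{-2\tau}\tr\e^{4\tau Y_s}.
\]
For $s\le\rho$ we have $\sigma^2\le1/(8\tau)$, so Lemma~\ref{lem:matrix} gives $\E\tr\e^{4\tau Y_s}\le n\e^{\tau}$. Moreover, integration by parts and \eqref{eq:support} give
\[
\E\tr J=\E\langle G,\Pi_Q(G)\rangle\ge w(Q)-R^2/4 .
\]
Substituting these bounds into \eqref{eq:pairing} and rearranging yields
\[
w(Q)\le\frac4\rho\,\E h_Q(F(G))+n\e^{-\tau}+\frac{R^2}4 .
\]
Finally, apply this inequality to $tQ\subset tRB_2^n$ and divide by $t$. The last two terms become $n\e^{-\tau}/t+tR^2/4$, whose infimum over $t>0$ is $R\sqrt n\,\e^{-\tau/2}$. \qed

\section{Proofs of the main theorems}

Let $K_0=\e^S(K-z)$ be given by Proposition~\ref{prop:position}. The map $L\mapsto nL^\circ$ interchanges $K_0$ and $nK_0^\circ$. By Corollary~\ref{cor:main}, Proposition~\ref{prop:relations} applies to both of these bodies. Hence, for $L\in\{K_0,nK_0^\circ\}$,
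\begin{equation}\label{eq:four}
\log N(L,r\sqrt nB_2^n)+\log N(\sqrt nB_2^n,rL)\lesssim H_n(r)\qquad\text{for all }r>0 .
\end{equation}
Taking $r=1$ and comparing volumes gives
\begin{equation}\label{eq:vr}
\vr(K_0)\simeq\vr(nK_0^\circ)\simeq\sqrt n .
\end{equation}
Define $\widetilde K=bK_0/n$, with $b>0$ chosen so that $\vol_n(\widetilde K)=\vol_n(B_1^n)$. Since $\vr(B_1^n)\simeq n^{-1/2}$, we have $b\simeq1$.

\subsection{Proof of Theorem~\ref{thm:cover}}
After rescaling, the four covering numbers in $\cH(K_0/n,r)$ are exactly those in \eqref{eq:four}. By the inclusions in Corollary~\ref{cor:main}, they all equal $1$ when $r\ge14\sqrt n$. Dilating by $b$ changes the scale $r$ by a bounded factor, and this changes $H_n(r)$ by a bounded factor. So there is a universal $C_1\ge1$ such that $\cH(\widetilde K,r)\le C_1H_n(r)$ for all $r>0$, and $\cH(\widetilde K,r)=0$ for $r\ge C_1\sqrt n$.

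For $r<C_1\sqrt n$ and any $\psi'$, Proposition~\ref{prop:lower}(i) gives
\[
H_n(r)\le H_n(r/C_1)\lesssim\log N\big(\psi'(P),(cr/C_1)B\big)\le\cH\big(\psi'(P),cr/C_1\big).
\]
This proves the second inequality of the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:quermass}}
The ratios $\cU_k$ are invariant under dilations, and they are at least $1$ by \eqref{eq:alex}. Proposition~\ref{prop:relations} and \eqref{eq:vr} give the upper bound $C\sqrt{\log(\e n/k)}$ for $\widetilde K$ and for $\widetilde K^\circ$. Applied to $K=P$, this also bounds the infimum from above. The matching lower bound on the infimum is Proposition~\ref{prop:lower}(ii). \qed

\subsection{Proof of Theorem~\ref{thm:trunc}}
The two estimates are invariant under dilations of $L$, so we may take $L\in\{K_0,nK_0^\circ\}$. By Corollary~\ref{cor:main} and \eqref{eq:vr}, we have $\diam(L)\le28n\lesssim\sqrt n\,\vr(L)$ and
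\[
M^*\big((L-x)\cap r\vr(L)B_2^n\big)\lesssim n^{-1/2}\omega_L(Cr\sqrt n)\lesssim\vr(L)\sqrt{\log(\e r^2)} .
\]
The estimates are also invariant under translations, so they hold for $TK$ with $T=\e^S/\det(\e^S)^{1/n}$. The assertions about the minimal mean width follow from the case $k=1$ of Theorem~\ref{thm:quermass} and of Proposition~\ref{prop:lower}(ii). \qed

\appendix

\section{Lower bounds for the simplex and the crosspolytope}\label{app}

\begin{proposition}\label{prop:lower}
There is a universal $c>0$ such that, for every $n\ge1$ and every volume-preserving affine map $\psi$:
\begin{enumerate}
\item[(i)] $\log N\big(\psi(P),\frac{cr}{\sqrt n}B_2^n\big)\ge cH_n(r)$ for $0<r\le\sqrt n$;
\item[(ii)] $W_{[k]}(\psi(P))\ge c\sqrt{\log(\e n/k)/n}$ for $1\le k\le n$.
\end{enumerate}
\end{proposition}

For either choice of $P$, the body $\psi(P)$ contains a translate of a simplex $\Delta=\conv\{0,v_1,\dots,v_n\}$ with $|\det(v_1,\dots,v_n)|=1$. It suffices to prove both bounds for $\Delta$. Note that $\vr(\Delta)\simeq n^{-1/2}$.

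Let $d_i$ be the distance from $v_i$ to the span of $v_1,\dots,v_{i-1}$, so that $\prod_id_i=1$. We use coordinates in the Gram--Schmidt basis of $(v_i)$. In these coordinates, the matrix with columns $v_i$ is upper triangular with diagonal $(d_i)$.

\subsection{Proof of (i)}
For $r\le\e^4$ and $c$ small, comparing volumes gives the lower bound $n\log(\e^5/r)\ge H_n(r)$.

Suppose that $\e^4<r\le\sqrt n$. Put $k=\lfloor n/r^2\rfloor\ge1$ and $q=n/k\ge\e^8$. Then $k\log q\ge H_n(r)/4$ and $r/\sqrt n\le1/\sqrt k$. It is therefore enough to show that
\[
N:=N\Big(\Delta,\frac1{10\sqrt k}B_2^n\Big)\ge q^{k/8}.
\]
Let $\mathcal I=\{i:d_i\ge\frac12\}$ and $j=|\mathcal I|\ge1$.

\emph{Case 1: $j\ge k\sqrt q$.} The sums of $k$ distinct vectors $v_i$, $i\in\mathcal I$, are $\binom jk\ge q^{k/2}$ distinct points of $k\Delta$. We bound the number of them in a ball by a Gaussian sum, as is usual for lattices \cite{MO90}. For $y\in\R^n$ and $\lambda>0$,
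\[
\sum_{m\in\{0,1\}^{\mathcal I}}\exp\Big(-\lambda\Big|\sum_{i\in\mathcal I}m_iv_i-y\Big|^2\Big)
\le\prod_{i\in\mathcal I}\sup_{t\in\R}\big(\e^{-\lambda t^2}+\e^{-\lambda(t+d_i)^2}\big)
\le(1+\e^{-\lambda/16})^n .
\]
For the first inequality, keep only the coordinates in $\mathcal I$ and sum over the $m_i$ in increasing order of $i$. This works because the $i$th coordinate is $d_im_i$ plus a function of the $m_l$ with $l>i$.

With $\lambda=16\log q$, the right side is at most $\e^k\le q^{k/8}$. So a ball of radius $\sqrt k/10$ contains at most $\e^{\lambda k/100}q^{k/8}\le q^{3k/8}$ of our points. Hence $N\ge q^{k/8}$.

\emph{Case 2: $j<k\sqrt q=n/\sqrt q$.} The face of $\Delta$ spanned by $0$ and the $v_i$, $i\in\mathcal I$, has $j$-dimensional volume at least
\[
\frac1{j!}\prod_{i\in\mathcal I}d_i\ge2^{n-j}j^{-j}.
\]
Since $\vol_j(B_2^j)\le(5/\sqrt j)^j$, a ball of radius $1/(10\sqrt k)$ meets this face in volume at most $(2\sqrt{jk})^{-j}$. Using $\log q\le2\sqrt q/\e$, we conclude that
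\[
N\ge2^n(k/j)^{j/2}\ge2^n\exp\Big(-\frac{n\log q}{4\sqrt q}\Big)\ge\e^{n/2}\ge q^{k/2}.
\]
This proves (i). \qed

\subsection{Proof of (ii)}
As in \cite[Appendix~A]{PP26}, we pass through negative moments of the support function. We use two classical inequalities for convex bodies $A\subset\R^k$:
\begin{itemize}
\item the Rogers--Shephard inequality $\vol_k(A-A)\le\binom{2k}k\vol_k(A)$ \cite{Schn14};
\item the Bourgain--Milman inequality $\vr(A)\vr(A^\circ)\ge c$ for $A=-A$ \cite{BM87}.
\end{itemize}

Let $q=n/k$. If $q$ is bounded by a universal constant, then (ii) follows from \eqref{eq:alex}, so assume that $q$ is large. Put $D=\conv\{\pm v_i\}\subset\Delta-\Delta$. By the Rogers--Shephard inequality, $W_{[k]}(D)\le4W_{[k]}(\Delta)$.

Let $p(t)=\Prob(|g|\le t)$ for a standard normal variable $g$. The variable $\langle v_i,G\rangle$ equals $d_i$ times the $i$th coordinate of $G$, plus a function of the earlier coordinates. Among intervals of a given length, the centered one has the largest Gaussian measure. So successive conditioning gives
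\[
\Prob(h_D(G)\le t)\le\prod_ip(t/d_i)\le p(t)^n .
\]
The last step is Jensen's inequality. Indeed, $\prod_id_i=1$, and $s\mapsto p(\e^s)$ is log-concave, being the distribution function of the log-concave variable $\log|g|$.

Take $\tau=\sqrt{\log q}$. For large $q$ we have $1-p(\tau)\ge q^{-2/3}$ and $n-k-1\ge n/2$. Since also $p(t)\le t$,
\[
\E h_D(G)^{-k}\le k\int_0^\infty\frac{p(t)^n}{t^{k+1}}\ud t
\le\tau^{-k}+k\tau\,p(\tau)^{n/2}
\le\tau^{-k}+\big(\e\tau\,\e^{-q^{1/3}/2}\big)^k\le2\tau^{-k}.
\]
Let $E$ be a uniformly random $k$-dimensional subspace. Polar coordinates and the bound $\E|G|^{-k}\ge n^{-k/2}$ give
\[
\E\vr(D^\circ\cap E)^k=\frac{\E h_D(G)^{-k}}{\E|G|^{-k}}\le2\Big(\frac{\sqrt n}\tau\Big)^k .
\]
The polar of $P_ED$ within $E$ is $D^\circ\cap E$. By the Bourgain--Milman and Jensen inequalities,
\[
W_{[k]}(D)^k\ge c^k\,\E\vr(D^\circ\cap E)^{-k}\ge\frac12\Big(\frac{c\tau}{\sqrt n}\Big)^k .
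\]
This proves (ii). \qed

\begin{remark}
The first two estimates of Theorem~\ref{thm:trunc} are also sharp for $P$. Let $L$ be an affine image of $P$ with $\vr(L)=\sqrt n$. Hadamard's inequality gives $\diam(L)\gtrsim n$. Suppose that $L$ satisfies \eqref{eq:hyp}, and let $1\le r\le\sqrt n$. By part (i), \eqref{eq:sum} and the monotonicity of $\omega_L$,
\[
n^2\log(\e r^2)\lesssim\sum_{j\ge0}4^{-j}\omega_L(2^jr\sqrt n)^2 .
\]
By convexity, each term is at most $\omega_L(r\sqrt n)^2$. By \eqref{eq:hyp}, the terms with $j\ge j_0\ge1$ contribute at most $Cj_04^{-j_0}n^2\log(\e r^2)$. Taking $j_0$ to be a large constant gives $\omega_L(r\sqrt n)\gtrsim n\sqrt{\log(\e r^2)}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGM15} S.~Artstein-Avidan, A.~Giannopoulos and V.~D.~Milman, \emph{Asymptotic Geometric Analysis, Part I}, Math. Surveys Monogr. 202, Amer. Math. Soc., 2015.

\bibitem{Biz26} P.~Bizeul, \emph{Optimal $MM^*$ bounds for convex bodies}, arXiv:2607.29458, 2026.

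\bibitem{BK25} P.~Bizeul and B.~Klartag, \emph{Distances between non-symmetric convex bodies: optimal bounds up to polylog}, arXiv:2510.20511.

\bibitem{BGH01} S.~G.~Bobkov, F.~G\"otze and C.~Houdr\'e, \emph{On Gaussian and Bernoulli covariance representations}, Bernoulli 7 (2001), 439--451.

\bibitem{BM87} J.~Bourgain and V.~D.~Milman, \emph{New volume ratio properties for convex symmetric bodies in $\R^n$}, Invent. Math. 88 (1987), 319--340.

\bibitem{BP26} S.~Brazitikos and C.~Pandis, \emph{Geometric bounds for the mean gauge and the mean width in isotropic position}, arXiv:2608.07216, 2026.

\bibitem{EL14} R.~Eldan and J.~Lehec, \emph{Bounding the norm of a log-concave vector via thin-shell estimates}, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014, 107--122.

\bibitem{HT21} D.~Huang and J.~A.~Tropp, \emph{Nonlinear matrix concentration via semigroup methods}, Electron. J. Probab. 26 (2021); arXiv:2006.16562.

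\bibitem{MO90} J.~E.~Mazo and A.~M.~Odlyzko, \emph{Lattice points in high-dimensional spheres}, Monatsh. Math. 110 (1990), 47--61.

\bibitem{Mil86} V.~D.~Milman, \emph{In\'egalit\'e de Brunn--Minkowski inverse et applications \`a la th\'eorie locale des espaces norm\'es}, C. R. Acad. Sci. Paris S\'er. I Math. 302 (1986), 25--28.

\bibitem{MP00} V.~D.~Milman and A.~Pajor, \emph{Entropy and asymptotic geometry of non-symmetric convex bodies}, Adv. Math. 152 (2000), 314--335.

\bibitem{OAI26} OpenAI, \emph{The Mahler conjecture for general convex bodies}, preprint, September 22, 2026, \url{https://github.com/openai/math}.

\bibitem{PP26} G.~Paouris and R.~Pathak, \emph{Optimal mean width and metric entropy estimates for convex bodies}, arXiv:2607.29522, 2026.

\bibitem{PZ26} R.~Pathak and N.~Zhivotovskiy, \emph{Gaussian width of convex sets via integral decompositions, projections, and the distribution of intrinsic volumes}, arXiv:2603.02714, 2026.

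\bibitem{Pis89} G.~Pisier, \emph{A new approach to several results of V.~Milman}, J. Reine Angew. Math. 393 (1989), 115--131.

\bibitem{Schn14} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{Sch84} C.~Sch\"utt, \emph{Entropy numbers of diagonal operators between symmetric Banach spaces}, J. Approx. Theory 40 (1984), 121--128.

\end{thebibliography}

\end{document}
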